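\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{A simple proof of a tight bound on short edges\\ in complete topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2023, Suk used VC-dimension theory to show that every complete $n$-vertex simple topological graph has an edge with $O(n^{7/4})$ crossings. We give a short elementary proof of this theorem, based on the Jordan curve theorem and double counting. The proof yields the stronger bound $O(n^{3/2})$, which Suk conjectured and which matches a construction of Kyn\v{c}l and Valtr.
\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are distinct points in the plane, and each edge is a Jordan arc that joins two vertices and avoids all others. Whenever two edges share an interior point, they are required to \emph{cross} properly there. The graph is \emph{simple} if no two edges have more than one point in common, endpoints included. We write $h(n)$ for the largest number of crossings that the least crossed edge of a complete $n$-vertex simple topological graph can have.

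A linear lower bound on $h(n)$ follows from work of Harborth and Th\"urmann \cite{hat}. Brass, Moser, and Pach \cite{brass} conjectured that $h(n)=o(n^2)$, or in other words, that some edge is always \emph{short}. Kyn\v{c}l and Valtr \cite{kyncl} settled this in 2009 by proving that
$$\Omega\left(n^{3/2}\right)\leq h(n)\leq O\left(n^2/\log^{1/4}n\right),$$
and Suk and Zeng \cite{zeng} later improved the power of the logarithm. In 2023, Suk \cite{suk} obtained the bound $h(n)=O(n^{7/4})$ and conjectured that $h(n)=\Theta(n^{3/2})$. His argument, the only one we know of for this bound, starts from Haussler's packing lemma \cite{ha}. It uses iterative reweighting to establish a variant of the matching theorem of Chazelle and Welzl \cite{welzl}, and then analyzes two auxiliary directed graphs on the matching. We give a direct proof that needs none of these tools, and that also confirms the conjecture.

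\begin{theorem}\label{main}
Every integer $n\geq 2$ satisfies $h(n)\leq 100n^{3/2}$.
\end{theorem}

Here is the idea. By double counting, two vertices can be joined by a curve with $O(n^{3/2})$ crossings. If the edge between them has many more crossings, then the edge and the curve enclose many vertices, and we repeat the count inside this ``pocket''. We get stuck only if the new edges escape from the pocket. In that case we find three overlapping pockets, from which the edges at the next step cannot escape.

The plan of studying triangles through a fixed vertex and passing to an innermost pair of nearby vertices is due to Suk \cite{suk}. Section \ref{combs} contains the topological facts that we need, Section \ref{proof} contains the proof of Theorem \ref{main}, and we end with a few remarks.

\section{Combs and pockets}\label{combs}

Let $G$ be a complete simple topological graph. After a small perturbation, no three edges cross at one point. We regard $G$ as drawn on the sphere, and take one vertex $v_0$ to be the point at infinity of the plane. Vertices denoted by other letters are different from $v_0$. We call the edge from $x$ to $v_0$ the \emph{ray} $r_x$. Thus the rays are pairwise disjoint unbounded curves in the plane.

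By \emph{parity}, we mean the fact that an arc with both ends on the same side of a simple closed curve crosses that curve an even number of times. For example, parity gives the well-known fact that four vertices span at most one crossing (see \cite{pst}). Indeed, if $e$ and $f$ cross, then a third edge on their endpoints forms a simple closed curve with parts of $e$ and $f$. The opposite edge has both ends on one side of this curve, and can cross it at most once.

Suppose that the rays of $x_1,\ldots,x_t$, where $t\geq2$, cross an edge $g$ in this order along $g$, and that they all come from the same side of $g$. The portion of $g$ between the first and last of these crossings is the \emph{spine}, and the portion of $r_{x_i}$ from $x_i$ to $g$ is a \emph{tooth}. The union of the spine and the teeth is a \emph{comb} with \emph{tips} $x_1,\ldots,x_t$. Any two or more tips determine a subcomb, whose spine is shortened accordingly.

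\begin{observation}\label{side}
Given a comb with first tip $x$ and last tip $z$, let $J$ be the simple closed curve through $v_0$ formed by the spine and the parts of $r_x$ and $r_z$ beyond it. Then all tips lie on the same side of $J$. An edge between two tips that crosses neither $r_x$ nor $r_z$ is disjoint from $J$.
\end{observation}

\begin{proof}
The teeth leave the spine on the same side and never return to $J$. An edge as in the statement can meet $J$ only by crossing the spine once, which parity forbids.
\end{proof}

In particular, a comb with only two tips $x,y$ forms a simple closed curve together with the edge $xy$. We call the closed disc in the plane bounded by this curve the \emph{pocket} $P(x,y)$. See Figure \ref{fig}. For two tips of a larger comb, $P(x,y)$ denotes the pocket of their subcomb. Since pockets are bounded, a ray that misses the boundary of a pocket misses the whole pocket. Likewise, if $r_w$ avoids the spine, then $w$ lies in the interior of $P(x,y)$ if and only if $r_w$ crosses $xy$.

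\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[gray!20] (0,0)--(0,1.2)..controls(-1.2,3.2)and(2.8,3.2)..(1.6,1.2)--(1.6,0)--cycle;
\draw (0,1.2)..controls(-1.2,3.2)and(2.8,3.2)..(1.6,1.2);
\draw (-0.6,0)--(2.2,0) node[right]{$g$};
\draw[ultra thick] (0,1.2)--(0,0)--(1.6,0)--(1.6,1.2);
\draw[->] (0,0)--(0,-0.7) node[below]{$r_x$};
\draw[->] (1.6,0)--(1.6,-0.7) node[below]{$r_y$};
\fill (0,1.2) circle(2.2pt) node[left]{$x$};
\fill (1.6,1.2) circle(2.2pt) node[right]{$y$};
\node at (0.8,1.7){$P(x,y)$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[ultra thick] (0,1.2)--(0,0)--(2.6,0)--(2.6,1.2) (1.3,0)--(1.3,1.2);
\draw[->] (0,0)--(0,-0.7) node[below]{$r_x$};
\draw[->] (1.3,0)--(1.3,-0.7) node[below]{$r_y$};
\draw[->] (2.6,0)--(2.6,-0.7) node[below]{$r_z$};
\draw (1.3,1.2)..controls(1.6,1.7)and(2.2,1.7)..(2.6,1.2);
\draw (0,1.2)..controls(0.5,2.4)and(2.6,2.4)..(2.6,1.2);
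\draw (0,1.2)..controls(-0.2,3.1)and(3.4,3.1)..(3.3,1.3)
 ..controls(3.27,0.8)and(3.0,0.55)..(2.6,0.55)
 ..controls(2.0,0.55)and(1.5,0.7)..(1.3,1.2);
\draw[dashed,->] (2,1.1)--(2,2.7)..controls(2,3.3)and(3.9,3.2)..(3.9,1.8)--(3.9,-0.7) node[below]{$r_w$};
\fill (0,1.2) circle(2.2pt) node[left]{$x$};
\fill (1.3,1.2) circle(2.2pt) node[left]{$y$};
\fill (2.6,1.2) circle(2.2pt) node[right]{$z$};
\fill (2,1.1) circle(2.2pt) node[left]{$w$};
\node at (2.8,0.36){$c$};
\end{scope}
\end{tikzpicture}
\caption{A pocket (left) and a twisted comb (right). The combs are drawn in bold.}\label{fig}
\end{figure}

The next lemma describes how an edge can escape from a pocket. Its second part is essentially an observation made in \cite[Section 3]{suk}.

\begin{lemma}\label{escape}
Let $u$ and $w$ be vertices in the interior of a pocket $P=P(x,y)$.
\begin{enumerate}
\item If $uw$ crosses neither $r_x$ nor $r_y$, then $uw\subset P$.
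\item If $r_w$ crosses $xy$, then $uw$ does not cross both $r_x$ and $r_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Beyond the spine, $r_x$ and $r_y$ run to infinity without meeting the boundary of $P$. Hence the triangle $\Delta=r_x\cup xy\cup r_y$ misses the interior of $P$, and $u,w$ lie on the same side of $\Delta$. By parity, if $uw$ crosses neither or both of $r_x,r_y$, then it does not cross $xy$.

In the first case, $uw$ can cross the boundary of $P$ only on the spine, and only once, so it stays in $P$. In the second case, a portion of $uw$ runs from $r_x$ to $r_y$ through the side of $\Delta$ not containing $w$. If $r_w$ crosses $xy$, then a portion of $r_w$ runs through that side from $xy$ to $v_0$. The ends of these two portions alternate on $\Delta$, so the adjacent edges $uw$ and $r_w$ cross, which is impossible.
\end{proof}

A comb with three tips $x,y,z$, in this order, is \emph{twisted} if $P(x,y)$ and $P(y,z)$ have a common interior point. The name refers to the twisted drawings in \cite{hm,pst}, and the second paragraph of the next proof is close to an argument of Suk and Zeng \cite[Section 3]{zeng} about such drawings.

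\begin{lemma}\label{trap}
For a twisted comb with tips $x,y,z$, the following holds after possibly exchanging $x$ and $z$. The ray $r_x$ misses $P(y,z)$. Moreover, if $u,w$ are vertices in the interior of $P(y,z)$ whose rays avoid the spine of the comb, then $uw$ misses $r_x$ and lies in one of $P(x,y)$, $P(x,z)$, $P(y,z)$.
\end{lemma}

\begin{proof}
Suppose that $xy$ misses $r_z$ and $yz$ misses $r_x$. By Observation \ref{side}, both edges miss the spine, so the boundaries of $P(x,y)$ and $P(y,z)$ share only the tooth of $y$. These discs overlap, so one contains the other. This is impossible, as $r_z$ misses $P(x,y)$ and $r_x$ misses $P(y,z)$. By symmetry, we may therefore assume that $xy$ crosses $r_z$, say at $c$. This is the only crossing spanned by $v_0,x,y,z$. In particular, $r_x$ misses $yz$, and hence $P(y,z)$.

The six edges on $v_0,x,y,z$ form a plane wheel with hub $c$ and rim $v_0xzy$, as in Figure \ref{fig}. The ray $r_w$ crosses $yz$, and we claim that it crosses $xy$ and $xz$ as well. Let $J$ be the curve in Observation~\ref{side}. The edge $yz$, and therefore $r_w$, lies on the side of $J$ containing the tips, while $r_y$ passes to the other side at the spine. So $r_w$ arrives at $v_0$ in the angle between $r_x$ and $r_z$ that does not contain $r_y$, that is, in the face $v_0xc$ of the wheel. Follow $r_w$ backwards from $v_0$. As it crosses no ray, it can leave this face only across $xy$, into the face $xzc$. It can leave that face only across $xz$. Neither face borders the edge $yz$, so the claim follows. The same holds for $r_u$.

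Thus $u$ and $w$ lie in the interior of all three pockets. By the second part of Lemma \ref{escape}, $uw$ crosses at most one of $r_x,r_y,r_z$. By the first part, it lies in the pocket belonging to two rays that it misses. If it crossed $r_x$, this pocket would be $P(y,z)$, which is disjoint from $r_x$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Since $h(2)=h(3)=0$, let $G$ have $n\geq4$ vertices. Set $k=\lceil12\sqrt n\,\rceil$, so that $8kn\leq100n^{3/2}$. Suppose that every edge of $G$ has more than $8kn$ crossings. As $G$ has fewer than $n^2/2$ edges, we have $k<n/16$.

Call an arc \emph{light} if its interior contains at most $kn$ crossings, and is crossed by at most $k$ rays. A comb is \emph{light} if its spine and each of its teeth are light, and then its pockets are also called \emph{light}. Cut each edge that is not a ray at every $kn$-th crossing, and also at every $k$-th crossing with a ray. This divides the edge into at most
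$$\frac{n}{2k}+\frac nk+1\leq\frac{2n}k$$
light closed arcs, which we call \emph{segments}.

Our first claim takes the place of the packing lemmas used to find nearby vertices in \cite{welzl,suk}.

\begin{claim}\label{count}
Let $P$ be a light pocket $P(x,y)$ or the whole plane, and let $X$ be a set of at most $k$ vertices. Then $P$ contains a light comb with five tips, none in $X$, that meets the boundary of $P$ at most in interior points of $xy$.
\end{claim}

\begin{proof}
Let $a$ be the number of vertices in the interior of $P$. A \emph{strand} is a connected component of the intersection of an edge with the interior of $P$, and we let $s$ be the number of strands. We first check that
\begin{equation}\label{strands}
a>4k\qquad\text{and}\qquad s<2an.
\end{equation}
For the plane this is clear, as $a=n-1$. In a pocket, no strand has both ends in the interior of $xy$. So each strand has an end at one of the $a+2$ vertices in $P$, at one of at most $3kn$ crossings interior to the spine or a tooth, or at an end of the spine. Hence $s\leq(a+2)n+3kn+4\leq(a+4k)n$. On the other hand, every edge crossing $xy$ contains a strand, so $s>8kn$. This gives (\ref{strands}).

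At least $a-2k$ vertices $w$ in the interior of $P$ are not in $X$ and have a ray that avoids the spine of $P$. For each of them, follow $r_w$ from $w$ until its $kn$-th crossing, stopping earlier if we reach $xy$. Call the resulting arc a \emph{tail}. By a \emph{piece}, we mean a segment of $xy$, or the part of a strand that lies in one segment of its edge. (If $P$ is the plane, ignore the references to its spine and to $xy$.) If some piece is crossed by nine tails, then five of them come from the same side, and they give the required comb.

Suppose then that each piece is crossed by at most eight tails. At most $8\cdot2n/k\leq k$ tails reach $xy$, so at least $a-3k>a/4$ tails have $kn$ crossings in the interior of $P$. Rays do not cross each other, so each of these crossings lies on a piece of a strand. Therefore
$$\frac a4\cdot kn\leq 8\cdot s\cdot\frac{2n}{k}<\frac{32an^2}{k}.$$
This says that $k^2<128n$, contrary to the choice of $k$.
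\end{proof}

\begin{claim}\label{twist}
Let $Q$ be a light pocket or the whole plane, and let $X$ be a set of at most $k$ vertices. Then $Q$ contains a light twisted comb whose tips lie in the interior of $Q$ and are not in $X$.
\end{claim}

\begin{proof}
There are finitely many light pockets, and at least one by Claim \ref{count}. Let $P=P(x,y)$ be a light pocket contained in $Q$ that is minimal under inclusion. Apply Claim \ref{count} to $P$ and $X$, and label the five tips $1,\ldots,5$ in order. They lie in the interior of $P$.

No edge $ij$ between two tips lies in $P$, since otherwise $P(i,j)$ would be a smaller light pocket. By Lemma \ref{escape}, each such edge crosses $r_x$ or $r_y$. These two rays avoid the new comb, so each pocket $P(i,j)$ contains $x$ or $y$ in its interior. The cyclic sequence
$$P(1,2),\quad P(2,3),\quad P(3,4),\quad P(4,5),\quad P(2,4)$$
has odd length, so two consecutive terms contain the same one of $x,y$ in their interiors. These terms are $P(i,j)$ and $P(j,\ell)$ for some $i<j<\ell$. Hence the subcomb with tips $i,j,\ell$ is twisted.
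\end{proof}

Say that a vertex is \emph{exposed} by a twisted comb if it can be joined to infinity by a curve that avoids all three pockets of the comb. Light twisted combs exist by Claim \ref{twist}. Let $C$ be one that exposes as many vertices as possible, and name its tips $x,y,z$ as in Lemma \ref{trap}. Let $X$ be the set of all other vertices whose rays cross the spine of $C$, so that $|X|\leq k$. Applying Claim \ref{twist} to $P(y,z)$ and $X$, we obtain a light twisted comb $C'\subset P(y,z)$.

By Lemma \ref{trap}, the comb $C'$ and the three edges between its tips lie in the union of the pockets of $C$, and they miss $r_x$. A curve to infinity that avoids the pockets of $C$ therefore avoids the boundaries of the pockets of $C'$, and hence these pockets themselves. So $C'$ exposes every vertex that $C$ does. It also exposes $x$, by means of $r_x$, whereas $C$ does not expose its own tip $x$. This contradicts the choice of $C$, and Theorem \ref{main} follows. \qed

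\section{Concluding remarks}

Together with the construction of Kyn\v{c}l and Valtr \cite{kyncl}, Theorem \ref{main} shows that $h(n)=\Theta(n^{3/2})$. The reason that nothing is lost in the exponent is (\ref{strands}). A light pocket with $a$ vertices has only $O(an)$ strands, so $a$ cancels in the double count, and the same value of $k$ works in every pocket.

We have not tried to optimize the constant $100$, and we do not know whether $h(n)/n^{3/2}$ tends to a limit.

\begin{thebibliography}{9}

\bibitem{brass} P. Brass, W. Moser, J. Pach, \emph{Research Problems in Discrete Geometry}, Springer, New York, 2005.

\bibitem{welzl} B. Chazelle, E. Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, \emph{Discrete Comput. Geom.} \textbf{4} (1989), 467--489.

\bibitem{hm} H. Harborth, I. Mengersen, Drawings of the complete graph with maximum number of crossings, \emph{Congr. Numer.} \textbf{88} (1992), 225--228.

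\bibitem{hat} H. Harborth, C. Th\"urmann, Minimum number of edges with at most $s$ crossings in drawings of the complete graph, \emph{Congr. Numer.} \textbf{102} (1994), 83--90.

\bibitem{ha} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 217--232.

\bibitem{kyncl} J. Kyn\v{c}l, P. Valtr, On edges crossing few other edges in simple topological complete graphs, \emph{Discrete Math.} \textbf{309} (2009), 1917--1923.

\bibitem{pst} J. Pach, J. Solymosi, G. T\'oth, Unavoidable configurations in complete topological graphs, \emph{Discrete Comput. Geom.} \textbf{30} (2003), 311--320.

\bibitem{suk} A. Suk, On short edges in complete topological graphs, arXiv:2307.08165, 2023.

\bibitem{zeng} A. Suk, J. Zeng, Unavoidable patterns in complete simple topological graphs, arXiv:2204.04293, 2022.

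\end{thebibliography}

\end{document}
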